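# The Price of Individual Fairness in Auctions with Arbitrary Feasibility Constraints

Claude

*Autonomous unpublished manuscript*

**Abstract.** An ad auction is individually fair, or *value-stable*, if two users who attract multiplicatively similar bids see each ad with additively similar probabilities. This requirement is known to cost only a constant factor in social welfare for a single slot and for position auctions. We determine its cost, up to polylogarithmic factors, when the sets of ads that can be displayed together form an arbitrary downward-closed family.

With $n$ advertisers, at most $r$ ads per page, and the standard stability constraint, the optimal worst-case approximation ratio is $\widetilde\Theta(\max\{r^{-1/3},n^{-1/4}\})$. A new truthful, prior-free algorithm, Damped Proportional Allocation, attains this ratio. The matching impossibility result applies even to non-truthful algorithms that know the distribution of values. The characterization extends to all stability constraints that satisfy a mild regularity condition. We also show that pairwise conflicts between advertisers already force a polynomial loss, and that the optimal ratio under total-variation fairness is $\widetilde\Theta(\max\{r^{-1/2},n^{-1/3}\})$.

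## 1 Introduction

An advertising platform can deliver ads in a skewed way even when no advertiser sets out to discriminate [ASB+19]. One cause is the auction itself: a rule that always serves the highest bids can turn a tiny difference between two users' bids into entirely different pages. Building on individual fairness [DHPRZ12, DI19], Chawla, Ilvento and Jagadeesan [CIJ20] asked for auctions that do not amplify such differences.

Chawla and Jagadeesan [CJ22] formalized this as *value stability*. For a single slot, their Inverse Proportional Allocation (IPA) is truthful and value-stable, and obtains a constant fraction of the optimal welfare however many advertisers there are. Chawla, Rezvan and Sauerberg [CRS22] obtained the same guarantee for position auctions with separable click-through rates.

In both settings the ads compete for space on equal terms. Real pages have further constraints: rival brands may refuse to appear together [CHHS15], and ads come in different sizes [ABMMP22]. The standard model for such constraints is a downward-closed family of feasible sets. Truthfulness alone costs nothing in this model, since the VCG auction maximizes welfare. **We ask how much fairness costs in this generality.** To our knowledge, no super-constant lower bound was known for value stability. The obvious algorithm, which displays one ad chosen by IPA, loses a factor proportional to the number of ads that fit on the page.

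### 1.1 Our contributions

Let $n$ be the number of advertisers and $r$ the size of the largest feasible set. Under the stability constraint $f_\ell(z)=1-z^{-2\ell}$ of [CJ22], changing every value by a factor of at most $z$ may change each display probability by at most $f_\ell(z)$.

**Theorem 1 (Informal).** *For $\ell\ge1$, the best approximation ratio that an $f_\ell$-stable auction can guarantee under all downward-closed constraints is, up to factors polylogarithmic in $n$,*
$$\min\Big\{1,\ \max\big\{(\ell^2/r)^{1/3},\ (\ell^2/n)^{1/4}\big\}\Big\}.$$
*A truthful, prior-free auction attains it.*

The formal statement, Theorem 6, covers every stability constraint in the class considered in [CJ22].

**Designing value-stable allocation algorithms.** A natural candidate displays a feasible set with probability proportional to a product of weights, one per advertiser. Such distributions can have phase transitions, in which a small change of weights moves all the probability between unrelated sets. Our algorithm divides each advertiser's weight by a small power of *her own probability of being displayed*. If about $D$ ads are displayed, this feedback reduces the sensitivity of the distribution from order $D$ to roughly $\sqrt D$.

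Keeping all weights below roughly $q$ reduces the sensitivity of each individual display probability further, to roughly $q\sqrt D$. The algorithm then displays $D\approx qr$ ads and obtains roughly a $q$ fraction of the welfare. Solving $q\sqrt{qr}=\ell$ gives the exponent $1/3$. Sets with more than $qn$ ads can be handled by a fixed lottery, which gives the exponent $1/4$.

**A matching impossibility result.** In our hard instance, users are Gaussian vectors, and an advertiser can value a user for two reasons. The advertisers who value the user for the first reason can be displayed together. Those who value the user for the second reason are decoys, and few of them can be displayed together. For every advertiser there is a reflection of the user space that exchanges her two reasons and barely changes anyone's value. A stable auction must therefore serve the first group almost as rarely as it serves the decoys.

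### 1.2 Further extensions

**Conflict graphs.** The hard instance above uses a complicated constraint, but a polynomial loss does not require one.

**Theorem 2 (Informal).** *Suppose the only constraint is that certain pairs of ads cannot appear together. There are instances in which every $f_\ell$-stable auction, $\ell\ge 1$, has approximation ratio $O(\ell n^{-c})$, for an absolute constant $c>0$.*

**Total-variation fairness.** One may ask that similar users see statistically close *pages*. This protects every event, such as seeing at least one advertisement for a well-paid job. For a single slot it is the total-variation fairness of [CIJ20, CJ22].

**Theorem 3 (Informal).** *Under total-variation fairness with constraint $f_\ell$, $\ell\ge1$, the optimal ratio is $\min\{1,\max\{\ell/\sqrt r,(\ell^2/n)^{1/3}\}\}$ up to factors polylogarithmic in $n$.*

### 1.3 Other related work

Our algorithm starts from the exponential mechanism of McSherry and Talwar [MT07]. Huang and Kannan [HK12] showed that this mechanism is truthful by viewing it as entropy regularization. Our feedback corresponds to a second entropy regularizer, placed on the marginals. The device of running an algorithm with reduced probability comes from the capped IPA of [CJ22].

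Epasto et al. [EMMZ20] study tradeoffs between approximation and smoothness for selecting one item. Goldberg, Fanti and Shah [GFS26] study selecting a fixed number of items, and Kumabe and Yoshida [KY23] study Lipschitz graph algorithms. The last two works measure perturbations in $\ell_1$, whereas value stability lets all values move at once.

Our reflections resemble the sign ambiguities in real phase retrieval [BCMN14]. The lower bound for graphs uses the FGLSS graph [FGLSS96] and randomized products [BS92]. Fleming and Yoshida [FY24] earlier used PCPs to prove lower bounds for a different notion of stability, the sensitivity of a solution to one local change of the input. Our total-variation lower bound is in the spirit of the lower bounds for private top-$k$ selection [BU17, SU17].

### 1.4 Outline for the rest of the paper

Section 2 gives the model. Section 3 describes the algorithm and states its guarantees, which are proved in Section 4. Section 5 proves the matching impossibility result. Sections 6 and 7 treat conflict graphs and total-variation fairness.

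## 2 Feasibility Constraints and Value Stability

There are $n\ge3$ advertisers, and we write $\Lambda=\ln n>1$. A *feasibility constraint* is a downward-closed family $\mathcal F\subseteq2^{[n]}$ that contains all singletons. Its *rank* is the size of its largest member.

An allocation algorithm is a measurable map from value vectors $v\in(0,\infty)^n$ to distributions over $\mathcal F$. We write $x_j(v)$ for the probability that ad $j$ is displayed. The algorithm can be implemented truthfully (in expectation) if and only if each $x_j$ is non-decreasing in $v_j$ [Mye81].

**Social welfare.** Let $\mathrm{OPT}(v)=\max_{T\in\mathcal F}\sum_{j\in T}v_j$. The *approximation ratio* of an algorithm is $\inf_v \sum_jv_jx_j(v)/\mathrm{OPT}(v)$.

**Value stability.** Let $\mathrm{dist}(v,v')=\max_j|\ln(v_j/v'_j)|$. For $f:[1,\infty)\to[0,1]$, put $\omega(t)=f(e^t)$.

**Definition 4** ([CJ22]). An algorithm is *$f$-stable* if $|x_j(v)-x_j(v')|\le\omega(\mathrm{dist}(v,v'))$ for all $v,v'$ and $j$.

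**Definition 5.** The constraint $f$ is *regular* if $\omega(0)=0$, $\omega$ is non-decreasing, and $\omega(t)/t$ is non-increasing.

These are the conditions imposed in [CJ22], and every $f_\ell$ satisfies them. They imply, for $s>0$ and $t\ge0$,
$$\omega(s)\min\{1,t/s\}\ \le\ \omega(t)\ \le\ \omega(s)(1+t/s).\tag{1}$$

## 3 The Damped Proportional Allocation algorithm and our results

For regular $f$ and $1\le r\le n$, define
$$\rho=\max\left\{\frac1n,\ \ \sup_{d\ge1}\ \min\Big\{\omega(d^{-1/2}),\ \max\big\{d/r,\ \sqrt{d/n}\big\}\Big\}\right\}.$$

**Theorem 6.** *Let $f$ be regular and $1\le r\le n$.*

1. *For every constraint of rank at most $r$, there is a truthful, prior-free, $f$-stable algorithm with approximation ratio $\Omega(\rho/\Lambda^{7/2})$.*
2. *There is a constraint of rank at most $r$ under which every $f$-stable algorithm has approximation ratio $O(\rho\Lambda^4)$.*

*The implied constants are absolute.*

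For $f_\ell$ we have $\omega(t)=\Theta(\min\{1,\ell t\})$. Taking $d=(\ell r)^{2/3}$ and $d=\ell\sqrt n$ gives the expression in Theorem 1.

We now describe the algorithm. Fix $R\ge1$, a constraint $\mathcal F$ of rank at most $R$, and a parameter $q\in[1/n,1]$. Set
$$D=\lceil qR\rceil,\qquad\varepsilon=1/\Lambda,\qquad\mathcal F_D=\{T\in\mathcal F:|T|\le D\}.$$
For $h\in\mathbb R^n$, the *damped distribution* $P_h$ on $\mathcal F_D$ is defined by
$$P_h(T)=\frac1Z\prod_{j\in T}\lambda_j,\qquad \lambda_j=\frac{e^{h_j}}{m_j^{\varepsilon}},\qquad m_j=\Pr_{T\sim P_h}[j\in T],\tag{2}$$
where $Z$ is the normalizing constant.

**Lemma 7.** *The system (2) has a unique solution, and it is a smooth function of $h$.*

*Proof.* Write $\theta_j=\ln\lambda_j$ and consider
$$G(\theta)=\ln\sum_{T\in\mathcal F_D}e^{\sum_{j\in T}\theta_j}+\varepsilon\sum_je^{(h_j-\theta_j)/\varepsilon}.$$
Its $j$th partial derivative is $m_j-e^{(h_j-\theta_j)/\varepsilon}$, so its critical points are exactly the solutions of (2). Its Hessian is a covariance matrix plus a positive diagonal matrix. The first term is at least $\max\{0,\max_j\theta_j\}$, and the second tends to infinity when any $\theta_j\to-\infty$. Hence $G$ has a unique critical point, which is smooth in $h$ by the implicit function theorem. ∎

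For a logarithmic threshold $t\in\mathbb R$, let
$$h_j(v,t)=\ln q+7\Lambda\min\{0,\ \ln v_j-t\}.$$
Let $M_j=\max_{i\ne j}v_i$, and define advertiser $j$'s *window* to be $I_j(v)=[\ln M_j-2\Lambda,\ \ln M_j]$. There are at most two distinct windows, so their union has length at most $4\Lambda$.

> **Algorithm 1: Damped Proportional Allocation (DPA) with parameters $q,R$.**
>
> - With probability $1/8$, run the *window lottery*. Draw $t$ with density $1/(4\Lambda)$ on $\bigcup_jI_j(v)$, displaying nothing with the leftover probability. Draw $T\sim P_{h(v,t)}$, and display $\{j\in T:t\in I_j(v)\}$.
> - With probability $q/2$, display one ad $j$, chosen with probability $\pi_j=v_j^\Lambda/\sum_iv_i^\Lambda$. This is the proportional allocation of [CIJ20].
> - Otherwise display nothing.

DPA is prior-free and scale-free. Writing $m_j(v,t)$ for the marginals of $P_{h(v,t)}$, we have
$$x_j(v)=\frac18X_j(v)+\frac q2\pi_j(v),\qquad X_j(v)=\frac1{4\Lambda}\int_{I_j(v)}m_j(v,t)\,dt.\tag{3}$$

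### 3.1 Incentive compatibility

**Lemma 8.** *Under DPA, $x_j(v)$ is non-decreasing in $v_j$.*

*Proof.* The window $I_j(v)$ does not depend on $v_j$. Raising $v_j$ weakly raises $h_j(v,t)$ and leaves the other coordinates of $h(v,t)$ unchanged. By Lemma 13(a) below, it weakly raises $m_j(v,t)$. It also raises $\pi_j$. The claim follows from (3). ∎

### 3.2 The value stability and social welfare of DPA

**Theorem 9.** *Let $\delta=\mathrm{dist}(v,v')$ and $K=\Lambda^{3/2}\sqrt D$. Under DPA,*
$$|x_j(v)-x_j(v')|\le q\min\{1,\ 3K\delta\}\quad\text{for all }j.$$
*Moreover, the distributions of the displayed set at $v$ and at $v'$ are within total variation distance $K\delta$.*

**Theorem 10.** *DPA has approximation ratio at least $q/(1344\Lambda^2)$.*

Both theorems are proved in Section 4.

### 3.3 Choosing the parameters

Large feasible sets can be served without looking at the values.

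**Lemma 11.** *Let $\mathcal F$ be a constraint and $R\ge1$. There are a constraint $\mathcal F'\subseteq\mathcal F$ of rank at most $R$ and a fixed lottery over $\mathcal F$ with the following property. Let $\xi\le 1/2$, and take any algorithm for $\mathcal F'$ with ratio $\gamma$. Running it with probability $\xi$ and the lottery with probability $1/2$ gives ratio at least $\min\{\xi\gamma,\ R/(2n)\}$ for $\mathcal F$. If $\mathcal F$ has rank at most $R$, the ratio is at least $\xi\gamma$.*

*Proof.* Choose a maximal collection of disjoint feasible sets of size greater than $R$, and call them blocks. There are fewer than $n/R$ blocks. Let $\mathcal F'$ consist of the singletons and the feasible sets that avoid all blocks. By maximality, $\mathcal F'$ has rank at most $R$.

The lottery displays a uniformly random block, if there is one. If $W$ is the total value of the advertisers in blocks, the lottery has welfare at least $WR/n$. The claim follows from $\mathrm{OPT}_{\mathcal F}\le W+\mathrm{OPT}_{\mathcal F'}$. If $\mathcal F$ has rank at most $R$, then $W=0$. ∎

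*Proof of Theorem 6(1).* A uniformly random ad gives ratio at least $1/n$, so assume $\rho>2/n$. Choose $d\ge1$ such that
$$q:=\min\big\{\omega(d^{-1/2}),\ \max\{d/r,\sqrt{d/n}\}\big\}\ge\rho/2,$$
and let $R=\min\{r,qn\}$. Either $qr\le d$ or $q^2n\le d$. Hence $qR\le d$ and $D\le2d$.

Apply Lemma 11 with DPA on $\mathcal F'$ and $\xi=1/(5\Lambda^{3/2})$. The result is truthful by Lemma 8. By Theorem 9 and (1), display probabilities at distance $\delta$ differ by at most
$$\xi q\min\{1,\ 3\Lambda^{3/2}\sqrt{2d}\,\delta\}\le\omega(d^{-1/2})\min\{1,\sqrt d\,\delta\}\le\omega(\delta).$$
Either $R=r$ or $R/n=q$. In both cases Theorem 10 gives ratio $\Omega(q/\Lambda^{7/2})$. ∎

**Remark 12 (Click-through rates).** Suppose the attainable vectors of click probabilities form a compact downward-closed set $Y\subseteq[0,1]^n$, each with at most $r$ nonzero entries. Theorem 6(1) extends to this setting, with stability of click probabilities, at the cost of another factor $O(\Lambda)$.

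Let $c_j=\max_{y\in Y}y_j$, which we may assume is positive. Choose $s\in\{0,\dots,\lceil\log_2 2n\rceil\}$ uniformly. Run the algorithm with values $c_jv_j$ on the constraint $\mathcal F_s=\{T:2^{-s}\sum_{j\in T}c_je_j\in Y\}$, and give each selected advertiser click probability $2^{-s}c_j$. Truthfulness and stability are preserved. For an optimal $y$, the coordinates with $y_j<c_j/(2n)$ carry at most half of the welfare. Grouping the others by the dyadic scale of $y_j/c_j$ shows that $\sum_s2^{-s}\mathrm{OPT}_{\mathcal F_s}$ is at least a quarter of the optimum.

## 4 An analysis of Damped Proportional Allocation

We need two facts about the damped distribution. The first controls its sensitivity, and the second bounds its welfare at a single threshold.

**Lemma 13.**

(a) *The marginal $m_j$ of $P_h$ is non-decreasing in $h_j$.*

(b) *If all coordinates of $h$ are at most $\ln q$, then $m_j\le eq$.*

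(c) *If all coordinates of $h$ and $h'$ are at most $\ln q$, then*
$$d_{\mathrm{TV}}(P_h,P_{h'})\le\tfrac14\sqrt{D\Lambda}\,\|h-h'\|_\infty,\qquad|m_j-m'_j|\le5q\sqrt{D\Lambda}\,\|h-h'\|_\infty.$$

**Lemma 14.** *Let $\nu(\tau)$ be the largest size of a feasible set all of whose members have value at least $\tau$. Then for every $t$,*
$$\sum_jv_j\,m_j(v,t)\ge\frac{q\,e^t\,\nu(e^t)}{28\Lambda}.$$

*Proof of Theorem 9.* For every $t$ we have $\|h(v,t)-h(v',t)\|_\infty\le7\Lambda\delta$. The symmetric difference of $I_j(v)$ and $I_j(v')$ has length at most $2\delta$. By Lemma 13,
$$|X_j(v)-X_j(v')|\le\frac{2\Lambda\cdot35qK\delta+2\delta\cdot eq}{4\Lambda}\le19qK\delta.$$

Next consider $\pi$. When $\ln v$ moves at unit speed in $\ell_\infty$, the derivative of $\ln\pi_j$ has mean zero and standard deviation at most $\Lambda$ under $\pi$. So $d_{\mathrm{TV}}(\pi(v),\pi(v'))\le\Lambda\delta/2$. By (3),
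$$|x_j(v)-x_j(v')|\le(19/8+1/4)qK\delta\le3qK\delta.$$
Also $0\le x_j\le eq/16+q/2\le q$. This proves the first claim.

For the second claim, let $J_t(v)=\{j:t\in I_j(v)\}$. The pair $(I_j(v),I_j(v'))$ takes at most three values as $j$ varies. Hence $J_t(v)\neq J_t(v')$ on a set of thresholds of length at most $6\delta$. Any other threshold either displays nothing at both $v$ and $v'$, or lies in a set of length at most $4\Lambda$ on which Lemma 13(c) gives distance at most $7K\delta/4$.

The two window lotteries are therefore within total variation distance $6\delta/(4\Lambda)+7K\delta/4\le 13K\delta/4$. For DPA as a whole the distance is at most $(13/32+1/4)K\delta\le K\delta$. ∎

*Proof of Theorem 10.* Suppose advertiser 1 has the largest value, $M$. All other advertisers have the window $I=[\ln M-2\Lambda,\ln M]$. By Lemmas 14 and 13(b),
$$\sum_jv_jX_j\ge\frac1{4\Lambda}\int_I\Big(\sum_jv_jm_j(v,t)-eqM\Big)dt\ge\frac q{112\Lambda^2}\int_{M/n^2}^M\nu(\tau)\,d\tau-\frac{eqM}2.$$
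Counting only the members of an optimal set shows that the last integral is at least $\mathrm{OPT}-M/n\ge\frac23\mathrm{OPT}$.

Let $H$ denote entropy. Then $\sum_j\pi_j\ln v_j=(\ln\sum_iv_i^\Lambda-H(\pi))/\Lambda\ge\ln M-1$. By Jensen's inequality, $\sum_j\pi_jv_j\ge M/e$. The welfare of DPA is thus at least
$$\frac{q\,\mathrm{OPT}}{1344\Lambda^2}+qM\Big(\frac1{2e}-\frac e{16}\Big),$$
and the last term is positive. ∎

We now prove the two lemmas.

*Proof of Lemma 13.* Move $h$ in a direction $\dot h$, and use dots for derivatives. With $\theta_j=\ln\lambda_j$, equation (2) gives
$$\dot\theta_j=\dot h_j-\varepsilon\,\dot m_j/m_j.\tag{4}$$
Let $s(T)=\sum_{j\in T}\dot\theta_j-\sum_j\dot\theta_jm_j$, which is the derivative of $\ln P_h(T)$. It has mean zero under $P_h$. Let $\sigma^2$ be its variance.

For any event $E$, the derivative of $P_h(E)$ is $\mathbb E[s\mathbf 1_E]$. By Cauchy–Schwarz,
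$$|\dot P_h(E)|\le\sigma\sqrt{P_h(E)(1-P_h(E))}.\tag{5}$$
Since $\dot m_j=\mathbb E[s\mathbf 1_{j\in T}]$, equation (4) gives
$$\sigma^2=\sum_j\dot\theta_j\dot m_j=\sum_j\Big(\dot h_j\dot m_j-\varepsilon\frac{\dot m_j^2}{m_j}\Big).\tag{6}$$

(a) Take $\dot h=e_j$ in (6). Then $\dot m_j=\sigma^2+\varepsilon\sum_i\dot m_i^2/m_i\ge0$.

(b) Let $y_j$ be the probability that $j\notin T$ and $T\cup\{j\}\in\mathcal F_D$. By downward closure, deleting $j$ is a bijection from the sets containing $j$ onto this event. Therefore
$$m_j=\lambda_jy_j.\tag{7}$$
If $m_j\ge q\ge1/n$, then $m_j\le\lambda_j\le qn^{\varepsilon}=eq$.

(c) Suppose $\|\dot h\|_\infty\le1$. The $j$th summand in (6) is at most $m_j/(4\varepsilon)$, and $\sum_jm_j\le D$. Hence
$$\sigma\le\tfrac12\sqrt{D\Lambda}.$$
By (5), the probability of any event changes at rate at most $\sigma/2$.

We bound $\dot m_j$ in two cases. If $m_j\le q^2$, then (5) gives $|\dot m_j|\le q\sigma$. Otherwise $m_j> n^{-2}$, so $\lambda_j\le e^2q$. Differentiating (7) and using (4),
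$$(1+\varepsilon)\dot m_j=\dot h_jm_j+\lambda_j\dot y_j.$$
Since $y_j$ is the probability of a fixed event, $|\dot y_j|\le\sigma/2$. Thus
$$|\dot m_j|\le eq+e^2q\sigma/2\le5q\sqrt{D\Lambda}.$$
Integrating along the segment from $h$ to $h'$ completes the proof. ∎

*Proof of Lemma 14.* Write $\tau=e^t$, $\nu=\nu(\tau)$ and $h=h(v,t)$. We may assume $\nu\ge1$. We estimate $\ln Z$ from both sides.

Let $A$ be a feasible set of $\nu$ advertisers with values at least $\tau$. Each has $\lambda_j\ge q$. Since $\nu\le R$ and $D\ge qR$, we can split $A$ into $D$ groups of sizes $\nu_i\le\lceil1/q\rceil\le2/q$. Choosing at most one advertiser from each group gives a member of $\mathcal F_D$. Using $\ln(1+y)\ge y/2$ on $[0,2]$,
$$\ln Z\ge\sum_i\ln(1+q\nu_i)\ge q\nu/2.$$

On the other hand, $\ln Z=H(P_h)+\sum_j\theta_jm_j$. Subadditivity of entropy gives $H(P_h)\le\sum_jm_j(1+\ln(1/m_j))$. Also $\theta_j\le h_j+\ln(1/m_j)$. Since $m\ln(1/m)\le3\Lambda m+n^{-3}/e$ for all $m>0$,
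$$\ln Z\le\sum_jm_j(7\Lambda+h_j)+\frac2{en^2}.$$
The last term is at most $1/(4n)\le q\nu/4$. Finally,
$$7\Lambda+h_j\le7\Lambda\big(1+\ln(v_j/\tau)\big)\le7\Lambda v_j/\tau.$$
Combining these bounds gives $q\nu/4\le(7\Lambda/\tau)\sum_jv_jm_j$. ∎

## 5 Near-optimality of Damped Proportional Allocation

**Theorem 15.** *Let $N\ge10$, $p\in[1/N,1/10]$ and $\eta\in(0,1]$. There are a constraint on $N$ advertisers of rank at most $8pN$ and a distribution of value vectors with the following property. For every regular $f$ and every $f$-stable algorithm,*
$$\frac{\mathbb E\sum_jv_jx_j(v)}{\mathbb E\,\mathrm{OPT}(v)}\le256p+\frac{800\ln^4N}{\eta^2pN}+132\,\omega(\eta).$$

The algorithm need not be truthful or efficient, and it may depend on the distribution.

### 5.1 The instance

Let $g$ be a standard normal variable. Define $\tau$ by $\Pr[g\ge\tau]=p$, and put
$$\varphi(z)=e^{2\tau\min\{0,\,z-\tau\}},\qquad\mu=\frac\eta{2\ln N},\qquad k=\Big\lceil\frac{12\ln N}{\mu^2}\Big\rceil.$$
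Proposition 20 in the appendix gives $\tau\ge1$, $\tau^2\mu\le\eta$ and $\mathbb E\varphi(g)=2p$.

Each advertiser $j$ has two unit vectors $a_j,b_j\in\{\pm k^{-1/2}\}^k$, chosen below. A user is a standard Gaussian vector $w\in\mathbb R^k$, and
$$v_j(w)=\alpha_j(w)+\beta_j(w),\qquad\alpha_j(w)=\varphi(\langle a_j,w\rangle),\qquad\beta_j(w)=\varphi(\langle b_j,w\rangle).$$
Let $A(w)=\{j:\langle a_j,w\rangle\ge\tau\}$, and let $\mathcal A$ be the family of all sets $A(w)$ of size at most $8pN$. The constraint $\mathcal F$ consists of the singletons and all subsets of members of $\mathcal A$. It does not depend on the $b_j$, so the terms $\beta_j$ act as decoys.

**Lemma 16.** *The vectors can be chosen so that the following hold.*

(a) $\mathbb E\big[|A(w)|\,\mathbf 1_{A(w)\in\mathcal A}\big]\ge pN/2$.

(b) $\mathbb E\max_{T\in\mathcal F}\sum_{j\in T}\beta_j(w)\le64p^2N+200\eta^{-2}\ln^4N$.

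(c) *For each $j$ there is an orthogonal map $\Gamma_j$ with $\alpha_j(\Gamma_jw)=\beta_j(w)$. The quantity $\Delta_j(w)=\mathrm{dist}(v(w),v(\Gamma_jw))$ satisfies $\mathbb E\Delta_j\le16\eta$ and $\mathbb E[\beta_j\Delta_j]\le64p\eta$.*

*Proof of Theorem 15.* Every member of $A(w)$ has value at least 1, so $\mathbb E\,\mathrm{OPT}\ge pN/2$ by (a).

The map $\Gamma_j$ preserves the distribution of $w$. By stability, (1) and (c),
$$\begin{aligned}\mathbb E[x_j(v(w))\,\alpha_j(w)]&=\mathbb E[x_j(v(\Gamma_jw))\,\beta_j(w)]\\&\le\mathbb E[x_j(v(w))\,\beta_j(w)]+\omega(\eta)\,\mathbb E[\beta_j(1+\Delta_j/\eta)]\\&\le\mathbb E[x_j(v(w))\,\beta_j(w)]+66p\,\omega(\eta).\end{aligned}$$
Summing over $j$, the expected welfare is at most $2\,\mathbb E\sum_jx_j\beta_j+66pN\omega(\eta)$. The $x_j$ are the marginals of a distribution on $\mathcal F$, so (b) bounds $\mathbb E\sum_jx_j\beta_j$. Dividing by $pN/2$ gives the theorem. ∎

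*Proof of Lemma 16.* Choose the $2N$ vectors independently and uniformly. By Hoeffding's inequality, all their pairwise inner products lie in $[-\mu,\mu]$, except with probability at most $4N^{-4}$.

Halfspaces in $\mathbb R^k$ have VC dimension $k+1$. By the Sauer–Shelah lemma, $\mathcal F$ has at most $(N+1)^{k+1}+N\le N^{2k}$ maximal sets. Each has size at most $8pN$.

Fix $w$ and the $a_j$. The $\beta_j(w)$ are then independent $[0,1]$-valued functions of the $b_j$. They have a common mean, whose average over $w$ is $2p$. By Proposition 21, the left side of (b) has expectation at most $2k\ln N+32p^2N$ over the choice of vectors. Since $k\le49\eta^{-2}\ln^3N$, Markov's inequality shows that (b) holds with probability at least $1/2$. Fix vectors that satisfy both (b) and the bound on inner products.

For (a), note that $\mathbb E|A(w)|=pN$. For $i\ne j$, Proposition 20(c) gives
$$\Pr[i,j\in A(w)]\le p^{2-2\mu}\le p^2N^{2\mu}\le ep^2.$$
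Hence $\mathbb E|A(w)|^2\le pN+ep^2N^2\le4p^2N^2$. Sets of size greater than $8pN$ therefore contribute at most $4p^2N^2/(8pN)=pN/2$ to the mean.

For (c), let $c_j=a_j-b_j$, so that $\|c_j\|^2\ge2-2\mu\ge1$. Let $\Gamma_j$ be the reflection
$$\Gamma_jw=w-2\frac{\langle c_j,w\rangle}{\|c_j\|^2}\,c_j.$$
It exchanges $a_j$ and $b_j$. So it exchanges $\alpha_j$ and $\beta_j$, and leaves $v_j$ unchanged.

For $i\ne j$ and $u\in\{a_i,b_i\}$ we have $|\langle u,c_j\rangle|\le2\mu$, and hence $|\langle u,\Gamma_jw-w\rangle|\le4\mu|\langle c_j,w\rangle|$. Since $\ln\varphi$ is $2\tau$-Lipschitz,
$$\Delta_j(w)\le8\tau\mu\big(|\langle a_j,w\rangle|+|\langle b_j,w\rangle|\big).$$
This gives $\mathbb E\Delta_j\le16\tau\mu\le16\eta$. By Proposition 20(b), it also gives $\mathbb E[\beta_j\Delta_j]\le8\tau\mu\cdot8p\tau\le64p\eta$. ∎

### 5.2 Near-optimality for every regular constraint

An instance with fewer than $n$ advertisers can be *padded*: add advertisers who can only be displayed alone and whose values are fixed and arbitrarily small. An upper bound on the approximation ratio remains valid after padding.

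*Proof of Theorem 6(2).* Let $p=2\rho$. If $p>1/16$ there is nothing to prove. Otherwise let $d=\min\{pr,p^2n\}$, so that $\max\{d/r,\sqrt{d/n}\}=p>\rho$.

**Case 1: $d\ge1$.** The definition of $\rho$ forces $\omega(d^{-1/2})\le\rho$. Take $\eta=d^{-1/2}$ and $N=\lfloor d/(8p^2)\rfloor$. Then
$$32\le N\le n,\qquad pN\ge d/(16p)\ge1,\qquad8pN\le d/p\le r.$$
Theorem 15 and padding bound the ratio by $256p+12800p\Lambda^4+132\rho=O(\rho\Lambda^4)$.

**Case 2: $d<1$.** Now $\max\{1/r,\sqrt{1/n}\}>\rho$, so $\omega(1)\le\rho$. We use a single slot and the argument of [CIJ20]. When all values equal 1, some advertiser $j$ has $x_j\le1/n$. Raise her value to $n$. By stability and (1), the ratio at the new vector is at most $2/n+\omega(\Lambda)=O(\rho\Lambda)$. ∎

## 6 Conflict graphs

In this section the feasible sets are the independent sets of a graph. This is also a combinatorial auction with known single-minded bidders, each of whom wants her incident edges.

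**Theorem 17.** *There is a constant $c>0$ with the following property. For every $n$ there is an $n$-vertex graph on which, for every $\ell\ge1$, every $f_\ell$-stable algorithm has approximation ratio $O(\ell n^{-c})$.*

We make the constraint of Section 5 locally checkable, and then amplify a constant gap. The first step uses PCPs of proximity in the following standard form.

**Theorem 18** ([BGHSV06, DR06]). *For each $\delta>0$ there is a constant $Q_0$ such that the following holds. For every Boolean circuit with $N$ inputs and size $s\ge N$, there is a list of $s^{O(1)}$ constraints on the input $z\in\{0,1\}^N$ and on $s^{O(1)}$ auxiliary Boolean variables. Each constraint reads at most $Q_0$ variables, and:*

- *If the circuit accepts $z$, some auxiliary assignment satisfies every constraint.*
- *If $z$ differs from every accepted input in more than $\delta N$ positions, every auxiliary assignment satisfies at most a $\delta$ fraction of the constraints.*

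(Soundness $\delta$ follows from any constant soundness by taking conjunctions of constantly many constraints.)

*Proof of Theorem 17.* Use Lemma 16 with $p=1/528$, $\eta=N^{-1/4}$ and $N$ large. Membership in $\mathcal A$ is a cardinality check together with the feasibility of a system of weak and strict linear inequalities. After rescaling $w$, the coefficients are $\pm1$. So a circuit of size $N^{O(1)}$ recognizes the indicator vectors of members of $\mathcal A$. Apply Theorem 18 with $\delta=p^2$, and let $S=N^{O(1)}$ be the total number of variables.

**Tests.** A *test* is a pair $(j,C)$, where $j\in[N]$ and $C$ is a constraint. An assignment $y$ to the $S$ variables *passes* the test if $z_j=1$ and $C$ is satisfied. A test reads at most $Q=Q_0+1$ variables. Define
$$b(w)=\max_y\ \mathbb E_{(j,C)}\big[\beta_j(w)\,\mathbf 1_{y\text{ passes }(j,C)}\big],$$
where $j$ and $C$ are uniform and independent.

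If $z$ is within distance $p^2N$ of a member of $\mathcal A$, the expectation is at most $p^2+\frac1N\max_{A\in\mathcal A}\sum_{j\in A}\beta_j(w)$. Otherwise it is at most $p^2$. By Lemma 16(b), $\mathbb E\,b(w)\le66p^2$ for large $N$.

Conversely, whenever $A(w)\in\mathcal A$, some assignment $y(w)$ passes exactly the tests with $j\in A(w)$. For other $w$, choose $y(w)$ arbitrarily. By Lemma 16(a),
$$\mathbb E_w\,\mathbb E_{(j,C)}\big[v_j(w)\,\mathbf 1_{y(w)\text{ passes }(j,C)}\big]\ge p/2.\tag{8}$$

**The graph.** Take $t$ disjoint copies of the variables. For each $i\in[M]$ and $s\in[t]$, draw an independent uniform test on copy $s$, and call its first component $j(i,s)$. The parameters $t$ and $M$ are chosen below.

A vertex consists of an index $i$ and an assignment to the variables read by its $t$ tests that passes all of them. Two vertices are adjacent if they disagree on a variable. There are at most $M2^{Qt}$ vertices. An independent set contains at most one vertex per index, and its assignments extend to a single assignment of all $tS$ variables.

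A user is now a tuple $\mathbf w=(w_1,\dots,w_t)$ of independent standard Gaussian vectors. A vertex with index $i$ has value $\prod_sv_{j(i,s)}(w_s)$. Put $B_i(\mathbf w)=\prod_s\beta_{j(i,s)}(w_s)$.

Let $Y$ be the optimal welfare, and let $X$ be the maximum weight of an independent set when vertices with index $i$ have weight $B_i$. Both are averaged over $\mathbf w$. Taking expectations over the tests, (8) and Proposition 21 give
$$\mathbb EY\ge M(p/2)^t,\qquad\mathbb EX\le2M(66p^2)^t+tS.\tag{9}$$
For the second bound, the maximum is taken over the $2^{tS}$ assignments.

**Reflections.** Expand the value of a vertex with index $i$ into $2^t$ terms, each a product of $\alpha$'s and $\beta$'s. For a given term, apply $\Gamma_{j(i,s)}$ to $w_s$ in every copy $s$ where the term has an $\alpha$. This preserves the distribution of $\mathbf w$ and turns the term into $B_i\le1$. By Lemma 16(c), it moves the value vector by an expected distance of at most $16\eta t$.

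For $f_\ell$ we have $\omega(\delta)\le2\ell\delta$. Summing over terms and vertices, every $f_\ell$-stable algorithm has expected welfare at most $\ell U$, where
$$U=2^t\big(X+32\eta t\,M2^{Qt}\big).$$

**Parameters.** By (9),
$$\frac{\mathbb EU}{\mathbb EY}\le(4/p)^t\Big(2(66p^2)^t+\frac{tS}M+32\eta t\,2^{Qt}\Big).$$
Take $M=\lceil tS(8/p)^t\rceil$ and $t=\lfloor c_0\ln N\rfloor$. Here $c_0>0$ is a constant small enough that $32t(2^{Q+3}/p)^t\le N^{1/4}$ for large $N$. Since $264p=1/2$, the right side is at most $4\cdot2^{-t}$.

Some choice of tests therefore has $U\le4\cdot2^{-t}Y$. The resulting graph has $N^{O(1)}$ vertices, and $2^{-t}=N^{-\Omega(1)}$. For a given $n$, take $N$ to be a small fixed power of $n$, and pad with vertices adjacent to all others. ∎

## 7 Total-variation fairness

Call an algorithm *$f$-stable in total variation* if the distributions of the displayed set at $v$ and $v'$ are always within total variation distance $\omega(\mathrm{dist}(v,v'))$. Define
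$$\rho_{\mathrm{TV}}=\min_{R\in\{1,\dots,r\}}\big(\omega(R^{-1/2})+R/n\big).$$
For $f_\ell$, this is the expression in Theorem 3 up to a constant factor.

**Theorem 19.** *Let $f$ be regular and $1\le r\le n$.*

1. *For every constraint of rank at most $r$, some truthful, prior-free algorithm is $f$-stable in total variation and has ratio $\Omega(\rho_{\mathrm{TV}}/\Lambda^{7/2})$.*
2. *For some $R\le r$, if the feasible sets are all sets of size at most $R$, then every algorithm that is $f$-stable in total variation has ratio $O(\rho_{\mathrm{TV}}\sqrt\Lambda)$.*

*Proof.* **Part 1.** If $\rho_{\mathrm{TV}}<2/n$, display a uniformly random ad. Otherwise let $R=\min\{r,\lfloor n\rho_{\mathrm{TV}}/2\rfloor\}$. Then $\omega(R^{-1/2})\ge\rho_{\mathrm{TV}}/2$, and either $R=r$ or $R/n\ge\rho_{\mathrm{TV}}/4$.

Apply Lemma 11 to DPA with $q=1$, taking $\xi=\omega(R^{-1/2})/(2\Lambda^{3/2})$. By Theorem 9 and (1), the total variation distance is at most $\xi\min\{1,\Lambda^{3/2}\sqrt R\,\delta\}\le\omega(\delta)$. Theorem 10 gives the ratio.

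**Part 2.** Let $R$ attain the minimum in $\rho_{\mathrm{TV}}$, and let $L=\lceil n/\sqrt R\rceil$. For $a$ in the cycle $\mathbb Z_L$, let $|a|$ be its distance from $0$, and put $u(a)=e^{-|a|/\sqrt R}$. Then $\sum_au(a)\le3\sqrt R$, so the average $\bar u$ of $u$ is at most $3R/n$.

Draw $a\in\mathbb Z_L^n$ uniformly and set $v_j=u(a_j)$. Independently for each $j$, we have $v_j\ge1/e$ with probability at least $R/(2n)$. Let $B\sim\mathrm{Bin}(n,R/(2n))$. Since $\min\{B,R\}\ge B-B^2/(4R)$, we obtain $\mathbb E\,\mathrm{OPT}\ge R/(4e)$.

The function $g(a)=\sum_{i=1}^a(u(i)-\bar u)$ is well defined on $\mathbb Z_L$, and $|g|\le3\sqrt R$. Draw $\sigma\in\{\pm1\}^n$ uniformly and set
$$Y_j=\begin{cases}g(a_j)&\text{if }\sigma_j=1,\\-g(a_j-1)&\text{if }\sigma_j=-1,\end{cases}\qquad Y_T=\sum_{j\in T}Y_j.$$
Then $\mathbb E[Y_j\mid a]=(v_j-\bar u)/2$. The involution $(a,\sigma)\mapsto(a+\sigma,-\sigma)$ preserves the distribution and negates each $Y_j$. Writing $P(T\mid a)$ for the output distribution, it follows that
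$$\mathbb E\sum_jx_j(v_j-\bar u)=2\,\mathbb E\sum_TP(T\mid a)Y_T=\mathbb E\sum_T\big(P(T\mid a)-P(T\mid a+\sigma)\big)Y_T.\tag{10}$$

Fix $a$ and a feasible $T$. Then $Y_T$ is a sum of at most $R$ independent terms, each bounded by $3\sqrt R$, and its mean is at most $R/2$ in absolute value. By Hoeffding's inequality, $|Y_T|$ exceeds $\Xi=7R\sqrt\Lambda$ with probability at most $2/n^2$. So $\mathbb E[(|Y_T|-\Xi)_+\mid a]\le6R^{3/2}/n^2\le6R^2/n$.

The value vectors at $a$ and $a+\sigma$ are at distance at most $R^{-1/2}$. Using stability and the involution once more, (10) is at most
$$2\Xi\,\omega(R^{-1/2})+2\,\mathbb E\sum_TP(T\mid a)(|Y_T|-\Xi)_+\le14R\sqrt\Lambda\,\omega(R^{-1/2})+12R^2/n.$$
Adding $\bar u\,\mathbb E\sum_jx_j\le3R^2/n$ and dividing by $R/(4e)$ proves the claim. ∎

## 8 Future work

Our bounds leave a polylogarithmic gap, and the exponent for conflict graphs is only known to lie between some positive constant and $1/4$. It would also be useful to know which constraints beyond position auctions admit a constant ratio. Bipartite matchings, which model non-separable click-through rates, are a natural first case.

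Finally, our results concern what fairness permits, without regard to running time. Since independent set is NP-hard to approximate within $n^{1-\epsilon}$ [Zuc07], the guarantees of Theorem 6 cannot hold in polynomial time for all constraints unless $\mathrm{NP}\subseteq\mathrm{BPP}$. It remains to identify the constraints for which the damped distribution can be sampled efficiently.

## References

- [ABMMP22] G. Aggarwal, K. Bhawalkar, A. Mehta, D. Mohan, A. Psomas. Simple mechanisms for welfare maximization in rich advertising auctions. arXiv:2206.02948.
- [ASB+19] M. Ali, P. Sapiezynski, M. Bogen, A. Korolova, A. Mislove, A. Rieke. Discrimination through optimization. CSCW 2019.
- [BCMN14] A. Bandeira, J. Cahill, D. Mixon, A. Nelson. Saving phase: injectivity and stability for phase retrieval. *Appl. Comput. Harmon. Anal.*, 2014.
- [BGHSV06] E. Ben-Sasson, O. Goldreich, P. Harsha, M. Sudan, S. Vadhan. Robust PCPs of proximity, shorter PCPs, and applications to coding. *SIAM J. Comput.*, 2006.
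- [BS92] P. Berman, G. Schnitger. On the complexity of approximating the independent set problem. *Inf. Comput.*, 1992.
- [BU17] M. Bafna, J. Ullman. The price of selection in differential privacy. COLT 2017.
- [CHHS15] Y. K. Cheung, M. Henzinger, M. Hoefer, M. Starnberger. Combinatorial auctions with conflict-based externalities. arXiv:1509.09147.
- [CIJ20] S. Chawla, C. Ilvento, M. Jagadeesan. Multi-category fairness in sponsored search auctions. FAT* 2020.
- [CJ22] S. Chawla, M. Jagadeesan. Individual fairness in advertising auctions through inverse proportionality. ITCS 2022; arXiv:2003.13966.
- [CRS22] S. Chawla, R. Rezvan, N. Sauerberg. Individually-fair auctions for multi-slot sponsored search. arXiv:2204.04136.
- [DHPRZ12] C. Dwork, M. Hardt, T. Pitassi, O. Reingold, R. Zemel. Fairness through awareness. ITCS 2012.
- [DI19] C. Dwork, C. Ilvento. Fairness under composition. ITCS 2019.
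- [DR06] I. Dinur, O. Reingold. Assignment testers: towards a combinatorial proof of the PCP theorem. *SIAM J. Comput.*, 2006.
- [EMMZ20] A. Epasto, M. Mahdian, V. Mirrokni, M. Zampetakis. Optimal approximation–smoothness tradeoffs for soft-max functions. arXiv:2010.11450.
- [FGLSS96] U. Feige, S. Goldwasser, L. Lovász, S. Safra, M. Szegedy. Interactive proofs and the hardness of approximating cliques. *J. ACM*, 1996.
- [FY24] N. Fleming, Y. Yoshida. Sensitivity lower bounds for approximation algorithms. arXiv:2411.02744.
- [GFS26] A. Goldberg, G. Fanti, N. B. Shah. Smooth partial lotteries for stable randomized selection. arXiv:2605.20069.
- [HK12] Z. Huang, S. Kannan. The exponential mechanism for social welfare: private, truthful, and nearly optimal. FOCS 2012.
- [KY23] S. Kumabe, Y. Yoshida. Lipschitz continuous algorithms for graph problems. FOCS 2023.
- [MT07] F. McSherry, K. Talwar. Mechanism design via differential privacy. FOCS 2007.
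- [Mye81] R. Myerson. Optimal auction design. *Math. Oper. Res.*, 1981.
- [OD14] R. O'Donnell. *Analysis of Boolean Functions*. Cambridge University Press, 2014.
- [SU17] T. Steinke, J. Ullman. Tight lower bounds for differentially private selection. FOCS 2017.
- [Zuc07] D. Zuckerman. Linear degree extractors and the inapproximability of max clique and chromatic number. *Theory of Computing*, 2007.

## A Auxiliary Propositions and Proofs

**Proposition 20.** *Let $g,g'$ be jointly Gaussian, each standard normal. Let $p\le1/10$, define $\tau$ by $\Pr[g\ge\tau]=p$, and let $\varphi(z)=e^{2\tau\min\{0,z-\tau\}}$. Then:*

(a) *$1\le\tau\le\sqrt{2\ln(1/p)}$ and $\mathbb E\varphi(g)=2p$.*

(b) *$\mathbb E[\varphi(g)|g'|]\le4p\tau$.*

(c) *If $|\mathbb E\,gg'|\le\mu\le1$, then $\Pr[g\ge\tau,\ g'\ge\tau]\le p^{2-2\mu}$.*

*Proof.* (a) The bounds on $\tau$ follow from $\Pr[g\ge1]>1/10$ and $p\le e^{-\tau^2/2}$. Completing the square gives $\mathbb E[e^{2\tau(g-\tau)}\mathbf 1_{g<\tau}]=\Pr[g<-\tau]=p$. The event $g\ge\tau$ contributes another $p$.

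(b) For $s\ge0$, shifting the density gives $\Pr[g'\ge\tau+s]\le pe^{-\tau s}$. Hence $\mathbb E(|g'|-\tau)_+\le2p/\tau$. Since $\varphi\le1$,
$$\mathbb E[\varphi(g)|g'|]\le\tau\,\mathbb E\varphi(g)+\mathbb E(|g'|-\tau)_+\le2p\tau+2p/\tau\le4p\tau.$$

(c) Gaussian hypercontractivity [OD14, Chapter 11] states that $\mathbb E[F(g)G(g')]\le\|F\|_{1+\mu}\|G\|_{1+\mu}$ when the correlation is at most $\mu$ in absolute value. For the two indicator functions this gives $p^{2/(1+\mu)}\le p^{2-2\mu}$. ∎

**Proposition 21.** *Suppose each of $X_1,\dots,X_J$ is a sum of independent $[0,1]$-valued variables and has mean at most $m$. Then $\mathbb E\max_iX_i\le2m+\ln J$.*

*Proof.* Since $e^y\le1+2y$ on $[0,1]$, we have $\mathbb Ee^{X_i}\le e^{2m}$. By Jensen's inequality, $\mathbb E\max_iX_i\le\ln\sum_i\mathbb Ee^{X_i}\le2m+\ln J$. ∎
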